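\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title{Definable groups in Presburger arithmetic by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of two theorems of Onshuus and Vicar\'ia about a group $G$ definable in a model $\M$ of Presburger arithmetic.

\noindent Theorem 1. $G$ has a definable abelian subgroup of finite index.

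\noindent Theorem 2. If $G$ is bounded, then a subgroup of finite index is definably isomorphic to the group generated by a box in $\M^{\dim G}$, modulo a lattice.

\noindent Both come from quantifier elimination and one pigeonhole argument in the multiplication table of $G$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the structure of groups definable in Presburger arithmetic, the theory of $(\Z,+,<)$. Eleftheriou and Starchenko \cite{ES} described the definably compact, definably connected groups in ordered vector spaces as quotients by lattices. Onshuus and Vicar\'ia \cite{OV} obtained the Presburger analogue, in the form of the two theorems below. Acosta L\'opez \cite{Ac} later classified all definable groups up to finite index, taking these two theorems as input.

Let $\M$ be any model of Presburger arithmetic. Boxes and local lattices are defined in Subsection~\ref{sub:boxes}.

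\begin{theorem}\label{thm:abelian}
A group definable in $\M$ has a definable abelian subgroup of finite index.
\end{theorem}

\begin{theorem}\label{thm:bounded}
Let $G$ be a bounded group definable in $\M$, and let $k=\dim G$. There are a definable abelian subgroup $G_0\le G$ of finite index, an infinite box $B\subseteq\M^k$ and a local $B$-lattice $\Lambda$ such that $G_0$ is definably isomorphic to $\cB/\Lambda$, where $\cB$ is the subgroup of $\M^k$ generated by $B$.
\end{theorem}

As in \cite{ES,OV}, the plan is to find a large box on which the group law is addition. In \cite{OV} a small box of this kind is first found around a point of maximal dimension. The identity is then propagated to a generic parallelogram. To produce that parallelogram, the authors use an analysis of forking, the theory of generic sets from \cite{PP}, results of \cite{CS} on definably amenable NIP groups, and the decomposition into parallelograms from \cite{ES}.

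We obtain the large box in one step, and need none of these tools. The multiplication table is a finite union of polytopes, one of which holds a positive proportion of its points. The pigeonhole principle gives a long piece of a row and a long piece of a column of this polytope, whose entries run through translates of one another. Midpoints between the two pieces stay in the table by convexity. This says that $\alpha(s)\cdot\beta(t)=\gamma(s+t)$ for three maps defined on a large box. That is Pexider's equation, and its solutions are translates of a homomorphism.

Several auxiliary ideas are borrowed. Nonstandard cardinalities were used for Presburger sets in \cite{CH} and for approximate groups in \cite{Hr}. Lemma~\ref{lem:box} is a variant of the discrete John theorem of \cite{TV}, in which the matrix is required to have standard entries. Proposition~\ref{prop:main} ends with Ruzsa's covering argument \cite{Ru}. Choosing a scale of small doubling from polynomial growth is a familiar device going back to \cite{Gr}. The double centralizer, and the extension of a local homomorphism to $\cB$, both appear in \cite{OV}; see also \cite{Ac} for the latter. We prove everything we use, except for the standard Facts~\ref{fact:qe} and~\ref{fact:dim}.

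\section{Preliminaries}

``Definable'' always means definable with parameters in the language of Presburger arithmetic. The words ``integer'' and ``finite'' have their standard meaning, and linear forms have integer coefficients. We write $\|x\|$ for the maximum norm, and call a set \emph{bounded} if $\|x\|$ is bounded on it by an element of the model. The sign $+$ denotes vector addition, while definable groups are written multiplicatively, with identity $e$.

\subsection{Quantifier elimination and polytopes}

A \emph{polyhedron of modulus $N$}, for an integer $N\ge1$, is a set
\[
\{u\in\M^d \mid u\equiv u^0 \ (\mathrm{mod}\ N),\ \ \ell_i(u)\le b_i \text{ for } i=1,\dots,m\},
\]
where $u^0\in\M^d$, the congruence is coordinatewise, $b_i\in\M$, and the $\ell_i$ are linear forms. A \emph{polytope} is a bounded polyhedron. Quantifier elimination \cite[Corollary 3.1.21]{Ma} can be stated as follows.

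\begin{fact}\label{fact:qe}
Every definable set is a finite union of polyhedra.
\end{fact}

\begin{lemma}\label{lem:growth}
If $h$ is a definable function with values in $\M$, there are $K\in\N$ and $c\in\M$ such that $|h(x)|\le K\|x\|+c$ on the domain of $h$.
\end{lemma}

\begin{proof}
Write the graph as a finite union of polyhedra, and let $(x,y)$ lie in one of them, of modulus $N$. The point $(x,y+N)$ is not in the graph, so it violates one of the inequalities $\ell(x)+qy\le b$ of this polyhedron. Hence $q\ge1$ and $b-qN<\ell(x)+qy\le b$, so $|y|\le|\ell(x)|+|b|+qN$. Only finitely many inequalities occur.
\end{proof}

\subsection{Boxes, lattices and dimension}\label{sub:boxes}

A \emph{box} is a set $B=\prod_{j=1}^k[-a_j,a_j]\subseteq\M^k$ with all $a_j\ge0$. We call it \emph{infinite} if every $a_j$ is greater than all integers. We write $mB=\prod_j[-ma_j,ma_j]$ for the sum of $m$ copies of $B$, so that $B$ generates the group $\cB=\bigcup_{m\in\N}mB$.

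\begin{definition}
A \emph{local $B$-lattice} is a subgroup $\Lambda\le\cB$ with $\Lambda\cap B=\{0\}$; equivalently, $(\lambda+B)\cap\Lambda=\{\lambda\}$ for all $\lambda\in\Lambda$. A definable group $H$ is \emph{definably isomorphic to $\cB/\Lambda$} if there is a homomorphism $\phi\colon\cB\to H$ with kernel $\Lambda$ which is definable on each $mB$ and maps some $mB$ onto $H$.
\end{definition}

Dimension is the one given by definable closure; see \cite{Cl}. It serves only to identify the number $k$ in Theorem~\ref{thm:bounded}.

\begin{fact}\label{fact:dim}
Definable maps do not increase dimension, the dimension of a finite union is the maximum of the dimensions, and an infinite box in $\M^k$ has dimension $k$.
\end{fact}

\subsection{Counting}

Give $\Z$ all possible functions and relations, and let $\cZ$ be an $|\M|^+$-saturated elementary extension of this structure. Since Presburger arithmetic is complete, we may regard $\M$ as an elementary substructure of $(\cZ,+,<)$. Some elements of $\cZ$ are greater than all of $\M$.

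Bounded subsets of $\Z^d$ are finite. So, by transfer, each bounded definable $X\subseteq\cZ^d$ has a number of elements $\#X\in\cZ$. The usual rules for finite sets, such as the pigeonhole principle, hold for bounded definable sets and definable maps. For $a,b\ge0$ in $\cZ$ we write $a\lesssim b$ if $a\le Cb$ for some $C\in\N$.

\section{Every definable group is abelian-by-finite}

\subsection{Boxes inside polytopes}

\begin{lemma}\label{lem:box}
Let $P\subseteq\cZ^d$ be a nonempty polytope. There are a box $B\subseteq\cZ^d$ with $\#P\lesssim\#B$, a point $p\in\cZ^d$ and a nonsingular integer matrix $T$ such that $p+Tt\in P$ for all $t\in B$.
\end{lemma}

\begin{proof}
The substitution $u=u^0+Nu'$ reduces us to modulus $1$. So let $P$ be defined by $\ell_i(u)\le b_i$ for $i=1,\dots,m$. As $P$ is bounded, we may assume that the coordinate functions are among the $\ell_i$.

Choose a congruence class $P'$ of $P$ modulo $m$ with $\#P\le m^d\,\#P'$. Let $u^i\in P'$ minimize $\ell_i$ on $P'$, and put $w_i=b_i-\ell_i(u^i)\ge0$. The average $p=\frac1m(u^1+\dots+u^m)$ belongs to $\cZ^d$, and
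\begin{equation}\label{eq:room}
\ell_i(p)\le b_i-w_i/m\qquad(i=1,\dots,m).
\end{equation}

Renumber so that $w_1\le\dots\le w_m$. Let $J$ be the set of those $j$ for which $\ell_j$ is not in the $\mathbb{Q}$-span of the earlier forms. Then $(\ell_j)_{j\in J}$ is a basis. A point $u\in P'$ is therefore determined by the values $\ell_j(u)\in[b_j-w_j,b_j]$ for $j\in J$, which gives $\#P'\le\prod_{j\in J}(w_j+1)$.

Let $T$ be the inverse of the matrix with rows $(\ell_j)_{j\in J}$, multiplied by a common denominator. Index the coordinates of $t\in\cZ^d$ by $J$. By the choice of $J$, there are integers $c_{ij}$ with
\[
\ell_i(Tt)=\sum_{j\in J,\ j\le i}c_{ij}t_j\qquad(i=1,\dots,m).
\]
Take an integer $C\ge1$ with $C\ge m\sum_j|c_{ij}|$ for all $i$. Put $a_j=\lfloor w_j/C\rfloor$ and $B=\prod_{j\in J}[-a_j,a_j]$. For $t\in B$ we have $|\ell_i(Tt)|\le w_i/m$, because $w_j\le w_i$ when $j\le i$. Hence $p+Tt\in P$ by \eqref{eq:room}. Finally $w_j+1\le C(a_j+1)$, so $\#P\le(mC)^d\,\#B$.
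\end{proof}

\subsection{The group law is addition on a large box}

\begin{definition}
A \emph{chart} of a definable group $G$ is a definable map $f\colon 2B\to G$, where $B$ is a box, such that $f$ is injective on $B$ and
\[
f(s+t)=f(s)f(t)\qquad\text{for all } s,t\in B.
\]
\end{definition}

For a chart we have $f(0)=e$, $f(-t)=f(t)^{-1}$ for $t\in B$, and $f(2B)=f(B)f(B)$. The elements of $f(B)$ commute, so $f(2B)$ generates an abelian group.

\begin{proposition}\label{prop:main}
Let $G\subseteq\cZ^n$ be a definable group, and let $X\subseteq G$ be a nonempty bounded definable set with $\#(XX)\lesssim\#X$. Then $G$ has a chart $f\colon2B\to G$ such that finitely many left translates of $f(2B)$ cover $X$.
\end{proposition}

\begin{proof}
Consider the multiplication table
\[
\Gamma=\{(x,y,xy)\mid x,y\in X\}\subseteq\cZ^{3n},
\]
whose points we write as $u=(u_1,u_2,u_3)$ with $u_i\in\cZ^n$. It has $(\#X)^2$ elements, and it is a finite union of polytopes. Split each of these, of modulus $N$ say, into its classes modulo $2N$. One of the resulting polytopes $P$ satisfies $\#P\gtrsim(\#X)^2$. The midpoint of two points of $P$ lies in the polytope from which $P$ was cut, so
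\begin{equation}\label{eq:mid}
\tfrac12(u+v)\in\Gamma\qquad\text{for all }u,v\in P.
\end{equation}

\emph{A row and a column.} By \eqref{eq:mid} we have a map
\[
P\times P\to X\times X\times XX,\qquad (u,v)\mapsto\bigl(v_1,\ u_2,\ \tfrac12(u_3+v_3)\bigr).
\]
Its domain has size $\gtrsim(\#X)^4$ and its target has size $\lesssim(\#X)^3$. So some fiber
\[
F=\{(u,v)\in P\times P\mid v_1=x_0,\ u_2=y_0,\ u_3+v_3=2z_0\}
\]
has $\#F\gtrsim\#X$. This fiber is a polytope. Lemma~\ref{lem:box} gives a box $B$ with $\#B\gtrsim\#X$ and an affine injection $t\mapsto(u(t),v(t))$ of $B$ into $F$. Write $u_3(t)=u_3(0)+At$ with $A$ an integer matrix. Then $v_3(-t)=2z_0-u_3(0)+At$.

\emph{Midpoints.} For $s,t\in B$, the point $\frac12(u(s)+v(-t))$ lies in $\Gamma$. Its three components are
\[
\alpha(s)=\tfrac12(u_1(s)+x_0),\quad \beta(t)=\tfrac12(y_0+v_2(-t)),\quad \gamma(s+t)=z_0+\tfrac12A(s+t).
\]
We have thus defined maps $\alpha,\beta\colon B\to X$ and $\gamma\colon2B\to G$ with
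\[
\alpha(s)\beta(t)=\gamma(s+t)\qquad\text{for all }s,t\in B.
\]
Put $f(r)=\gamma(r)\gamma(0)^{-1}$ for $r\in 2B$. For $s,t\in B$ we get $f(s)=\alpha(s)\alpha(0)^{-1}$, and therefore
\[
f(s)f(t)=\alpha(s)\alpha(0)^{-1}\cdot\alpha(0)\beta(t)\gamma(0)^{-1}=\gamma(s+t)\gamma(0)^{-1}=f(s+t).
\]
For $s\in B$, the value $f(s)$ determines $As$, hence $u_3(s)$ and $v_3(s)$. The components $u_2(s)=y_0$ and $v_1(s)=x_0$ are constant, and any two components of a point of $\Gamma$ determine the third. So $f(s)$ determines $(u(s),v(s))$, and hence $s$. Thus $f$ is a chart.

\emph{Covering.} Let $Y=\alpha(B)=f(B)\alpha(0)\subseteq X$. For $g\in X$, the set $gY$ is contained in $XX$ and has size $\#B\gtrsim\#(XX)$. So there is a finite maximal family $g_1Y,\dots,g_lY$ of pairwise disjoint sets of this form. For any $g\in X$, the set $gY$ meets some $g_iY$, and then
\[
g\in g_iYY^{-1}=g_if(B)f(B)^{-1}=g_if(2B).\qedhere
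\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Let $G\subseteq\M^n$ be a definable group, and let $G^*\subseteq\cZ^n$ be the group defined by the same formulas. Put $X_R=\{g\in G^*\mid\|g\|\le R\}$. Apply Lemma~\ref{lem:growth} to the coordinates of the multiplication of $G$. It gives an integer $L\ge2$ such that $X_RX_R\subseteq X_{LR}$ for every $R\in\cZ$ greater than all of $\M$.

Let $S\subseteq\Z^n$ be nonempty, and write $S_R=S\cap[-R,R]^n$. There are arbitrarily large $R$ with $\#S_{LR}\le2L^n\,\#S_R$. Indeed, otherwise some $R\geq 1$ would satisfy $(2L^n)^j\le\#S_{L^jR}\le(3L^jR)^n$ for all $j$, which is absurd. By transfer, there is $R\in\cZ$ greater than all of $\M$ with $\#X_{LR}\le2L^n\,\#X_R$. Hence Proposition~\ref{prop:main} applies to $X_R$. Since $G\subseteq X_R$, finitely many cosets of an abelian subgroup of $G^*$ cover $G$. The intersection $H$ of that subgroup with $G$ is abelian and has finite index in $G$.

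Only finitely many subgroups of $G$ contain $H$, and the centralizer of each $h\in H$ is one of them. So $C_G(H)$ is the intersection of the centralizers of finitely many elements, and is definable. Its center is a definable abelian subgroup containing $H$.
\end{proof}

\section{The structure of bounded definable groups}

It remains to turn a chart into a homomorphism. In this section boxes and charts are taken in $\M$, unless we say otherwise.

\begin{lemma}\label{lem:extend}
If $B=\prod_{j=1}^k[-a_j,a_j]$ is an infinite box, then every chart $f\colon2B\to G$ extends to a homomorphism $\phi\colon\cB\to G$ which is definable on each $mB$.
\end{lemma}

\begin{proof}
All values of $f$ commute. Let $f_j$ be the restriction of $f$ to the $j$-th coordinate axis. Each element of the group $\bigcup_m[-ma_j,ma_j]$ is uniquely of the form $qa_j+r$ with $q\in\Z$ and $0\le r<a_j$. Define
\[
\phi_j(qa_j+r)=f_j(a_j)^qf_j(r).
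\]
For $0\le r,r'<a_j$ we have $f_j(r)f_j(r')=f_j(r+r')$, and this equals $f_j(a_j)f_j(r+r'-a_j)$ when $r+r'\ge a_j$. So $\phi_j$ is a homomorphism. It agrees with $f_j$ on $[0,a_j]$, hence on $[-a_j,a_j]$. The homomorphism $\phi(t)=\prod_j\phi_j(t_j)$ therefore agrees with $f$ on $B$, and so on $2B$. It is definable on $mB$ because only finitely many values of $q$ occur there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Apply Proposition~\ref{prop:main} with $X=G^*$, the group defined in $\cZ$ by the formulas for $G$. We get a chart of $G^*$ and finitely many translates of its image which cover $G^*$. This is a first order property of the parameters involved, and $\M$ is an elementary substructure. So in $\M$ there are a chart $f\colon2B\to G$ and elements $g_1,\dots,g_l\in G$ with
\begin{equation}\label{eq:cover}
G=g_1f(2B)\cup\dots\cup g_lf(2B).
\end{equation}
After permuting coordinates, write $B=B'\times B''$, where $B'$ is an infinite box and $B''$ is a finite set. Then $f(2B)=f(2B'')f(2B')$ is a finite union of left translates of $f(2B')$. So we may replace $B$ by $B'$ and assume that $B\subseteq\M^k$ is an infinite box. As $f$ is injective on $B$, Fact~\ref{fact:dim} and \eqref{eq:cover} give $k=\dim G$.

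Let $\phi\colon\cB\to G$ be the extension from Lemma~\ref{lem:extend}, and put $G_0=\phi(\cB)$ and $\Lambda=\ker\phi$. Injectivity on $B$ gives $\Lambda\cap B=\{0\}$. By \eqref{eq:cover}, the abelian group $G_0$ has finite index, and it is the union of those sets $g_i\phi(2B)$ for which $g_i\in G_0$. Hence $G_0=\phi(mB)$ for some $m$. So $G_0$ is definable, and $\phi$ shows that it is definably isomorphic to $\cB/\Lambda$.
\end{proof}

\begin{remark}
The group $\Lambda$ is free abelian of rank $k$. Indeed, the homomorphism $\cB\to\mathbb{R}^k$ sending $t$ to the standard part of $(t_j/a_j)_j$ embeds $\Lambda$ as a discrete subgroup, because $\Lambda\cap B=\{0\}$. This subgroup spans $\mathbb{R}^k$, because $\cB=\Lambda+mB$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:bounded} is the statement proved in \cite[Section 5]{OV}. The abstract and introduction of that paper do not mention the subgroup $G_0$. It is needed when $k=\dim G$, even for abelian $G$. For instance, the product of $(\Z/2\Z)^2$ with $[0,a)$ under addition modulo an infinite $a$ has dimension $1$. It is not a quotient of any $\cB\subseteq\M$, since the even elements of $\cB$ have index at most $2$.

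If boxes may also have finite sides, then a bounded abelian $G$ is itself a quotient by a local lattice. Write $G/G_0$ as a product of $p$ nontrivial cyclic groups, and lift their generators to $h_1,\dots,h_p\in G$. The box $B\times[-1,1]^p$ generates $\cB\times\Z^p$, and the homomorphism $(t,q)\mapsto\phi(t)h_1^{q_1}\cdots h_p^{q_p}$ is definable on each multiple of this box and maps some multiple onto $G$. If a point $(t,q)$ of the box is in the kernel, reduction modulo $G_0$ gives $q=0$, and then $t=0$.
\end{remark}

\end{document}
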